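\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\mathcal D}
\let\le\leqslant
\let\ge\geqslant
\def\lcm{\operatorname{lcm}}
\def\INF{t_{\inf}}
\def\SUP{t_{\sup}}

\begin{document}

\title[Denominators of translation numbers in a Garside group]
{The optimal bound on the denominators of translation numbers
in a Garside group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lee and Lee proved that the translation numbers in a Garside group,
taken with respect to the simple elements, are rational with
denominators at most $N^2$, where $N$ is the length of the Garside
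element. We find the optimal bound for every $N$ and determine which
numbers occur. We also show that the theorem does not extend to
arbitrary finite generating sets. It fails in every non-abelian Artin
group of finite type, and in a braid group on five or more strings the
full twist can have irrational translation number.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $X$, and let $|\cdot|_X$
be the word length in the alphabet $X\cup X^{-1}$. Following Gersten and
Short~\cite{GS91}, the \emph{translation number} of $g\in G$ is
$$
t_X(g)=\lim_{n\to\infty}\frac{|g^n|_X}n=\inf_{n\ge1}\frac{|g^n|_X}n .
$$

In a word hyperbolic group, for every $X$, these numbers are rational
with bounded denominators~\cite{Gro87,Swe95}. Conner~\cite{Con97}
constructed groups with irrational translation numbers, and
Kapovich~\cite{Kap97} asked whether a translation number in an automatic
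group can be irrational.

Garside groups~\cite{DP99} form a class of biautomatic groups that
contains the braid groups $B_n$ and the Artin groups of finite type.
Such a group comes with a Garside element $\Delta$, of length
$N=\Vert\Delta\Vert$, and a generating set $\D$ of simple elements.
(Definitions are recalled in \S\ref{sec:garside}.)
After the discreteness results of~\cite{Bes99,CMW04,Lee07},
E.-K.~Lee and S.J.~Lee~\cite{LL07} proved that $t_\D(g)$ is rational with
denominator at most $N^2$, and gave examples with denominator
$\frac N2(\frac N2-1)$. In~\cite{LL08a} they showed that $g^n$ is
conjugate to a periodically geodesic element for some $n\le N^2$.
More recently, Haettel and Osajda~\cite{HaO21} and Haettel~\cite{Hae23}
bounded by $2d$ the denominators of translation lengths in a Helly graph
of combinatorial dimension $d$. This applies to Garside groups, but for
a metric different from $|\cdot|_\D$.

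Our first goal is to close the gap between the bound and the examples
of~\cite{LL07}. Put $Q(N)=N$ for $N\in\{1,2,3,4,6\}$, and for all other
$N$ put
$$
Q(N)=\begin{cases}
(N^2-1)/4 & \mbox{if $N$ is odd},\\
N^2/4-1 & \mbox{if } N\equiv0\pmod4,\\
N^2/4-4 & \mbox{if } N\equiv2\pmod4.
\end{cases}
$$
Denominators are always taken in lowest terms.

\par\medskip\noindent\textbf{Main Theorem}
(Theorems~\ref{thm:sum} and~\ref{thm:optimal})\ \
Let $G$ be a Garside group with $\Vert\Delta\Vert=N$, and let $g\in G$.
\begin{enumerate}
\item[(i)] If $\INF(g)=\lim\inf(g^n)/n$ and $\SUP(g)=\lim\sup(g^n)/n$,
the growth rates of the Garside infimum and supremum, are distinct,
then the sum of their denominators is at most $N$.
\item[(ii)] The denominator of $t_\D(g)$ is at most $Q(N)$.
For every $N\ge1$, this bound is attained in some Garside group with
$\Vert\Delta\Vert=N$.
\end{enumerate}
\medskip

In~\cite{LL07} each of the two denominators in (i) is bounded by $N$
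separately. We construct a single chain from an element $x$ to $x\Delta$
in which they count disjoint sets of steps. The resulting inequality is
the only further constraint on the pair $(\INF(g),\SUP(g))$, so we also
obtain the exact set of translation numbers in Garside groups with
$\Vert\Delta\Vert\le N$.

The analogy with hyperbolic groups suggests that rationality with bounded
denominators might hold for every finite generating set. Our second goal
is to disprove this.

\par\medskip\noindent\textbf{Theorem}
(Corollary~\ref{cor:artin}, Theorem~\ref{thm:braid} and
Proposition~\ref{prop:B3})
\begin{enumerate}
\item[(i)] An Artin group of finite type has rational translation numbers
with bounded denominators for each finite generating set if and only if
it is abelian.
\item[(ii)] For $n\ge5$ and every sufficiently large integer $M$, the
group $B_n$ has a finite generating set $X$ with
$t_X(\Delta^2)=2/(2M+2-\sqrt5)$, where $\Delta^2$ is the full twist.
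\item[(iii)] In $B_3$, translation numbers are rational for every finite
generating set.
\end{enumerate}
\medskip

Part (ii) answers Kapovich's question affirmatively; we know of no earlier
example. We have not been able to decide whether irrational translation
numbers occur in $B_4$.

\section{Garside groups}\label{sec:garside}

We use the conventions of~\cite{LL07}. See also~\cite{DP99}.

\subsection{Garside monoids and groups}

An \emph{atom} of a monoid is an element $a\ne1$ that is not a product of
two elements different from $1$. The supremum of the lengths of the
expressions of $a$ as a product of atoms is denoted by $\Vert a\Vert$.

\begin{defn}
A \emph{Garside monoid} is a cancellative monoid $G^+$ such that
\begin{enumerate}
\item[(i)] $G^+$ is generated by finitely many atoms, and
$\Vert a\Vert<\infty$ for all $a\in G^+$;
\item[(ii)] left divisibility and right divisibility are lattice orders;
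\item[(iii)] there is a \emph{Garside element} $\Delta$, whose left
divisors and right divisors form the same set $\D$, and $\D$
generates $G^+$.
\end{enumerate}
Its group of fractions $G$ is a \emph{Garside group}, and the members of
$\D$ are the \emph{simple elements}.
\end{defn}

We regard $G^+$ and $\Delta$ as part of the data, and write
$N=\Vert\Delta\Vert$. For $g,h\in G$, write $g\le_L h$ if
$g^{-1}h\in G^+$. This is a lattice order on $G$ with finite intervals,
and its meet is denoted by $\wedge_L$. It is preserved by left
multiplication by any element and by right multiplication by
$\Delta^{\pm1}$. A chain from $x$ to $x\Delta$ gives a factorization of
$\Delta$ in $G^+$, so it has at most $N$ strict steps.

Let $\inf(g)=\max\{r:\Delta^r\le_L g\}$ and
$\sup(g)=\min\{r:g\le_L\Delta^r\}$. Then
$\inf(gh)\ge\inf(g)+\inf(h)$ and $\sup(g)=-\inf(g^{-1})$.

\subsection{Some results}

\begin{prop}[{\cite[\S3]{LL07}}]\label{prop:known}
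Let $g$ be an element of a Garside group.
\begin{enumerate}
\item[(i)] The sequences $\inf(g^n)/n$ and $\sup(g^n)/n$ converge.
Their limits $\INF(g)$ and $\SUP(g)$ are conjugacy invariants, and
$\inf(g)\le\INF(g)\le\SUP(g)\le\sup(g)$.
\item[(ii)] $\INF(g)$ and $\SUP(g)$ are rational with denominators at
most $N$.
\item[(iii)] Some conjugate $h$ of $g$ satisfies
$\inf(h^n)\ge n\INF(g)-1$ and $\sup(h^n)\le n\SUP(g)+1$ for all $n\ge0$.
\end{enumerate}
\end{prop}

By Lemmas 3.2 and 3.3 of~\cite{LL07}, one can take for $h$ any element of
the stable super summit set of $g$, which is nonempty by~\cite{LL08b}.
The word length is given by
$|g|_\D=\max\{\sup(g),0\}+\max\{-\inf(g),0\}$ (see~\cite[\S4]{LL07}), so
\begin{equation}\label{eq:tD}
t_\D(g)=\max\{\SUP(g),0\}+\max\{-\INF(g),0\}.
\end{equation}

\section{Denominators of $\INF$ and $\SUP$}

Fix an element $g$ of a Garside group $G$. Let $q_1$ and $q_2$ be the
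denominators of $\INF(g)$ and $\SUP(g)$, and put
$$
m=\lcm(q_1,q_2),\qquad A=m\INF(g),\qquad B=m\SUP(g).
$$
The integers $A$ and $B$ have orders $q_1$ and $q_2$ in $\Z/m\Z$.

We first construct an increasing sequence that $g$ advances by at least
$A$ and at most $B$ places. Sequences with property (i) below appear in
Bessis's divided Garside categories~\cite{Bes06}, and a continuous
version is used by Haettel~\cite{Hae21}.

\begin{lem}\label{lem:seq}
There is a sequence $(x_i)_{i\in\Z}$ in $G$ such that, for all $i$,
\begin{enumerate}
\item[(i)] $x_i\le_L x_{i+1}$ and $x_{i+m}=x_i\Delta$;
\item[(ii)] $x_{i+A}\le_L gx_i\le_L x_{i+B}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(x_i)$ works for $y^{-1}gy$, then $(yx_i)$ works for $g$. So we may
assume that $g$ itself satisfies the inequalities of
Proposition~\ref{prop:known}~(iii). Let
$$
S_i=\bigl\{\,g^{k-l}\Delta^{\lfloor(i-kA+lB)/m\rfloor}:k,l\ge0\,\bigr\}.
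$$
Since $\inf(g^{k-l})\ge\inf(g^k)-\sup(g^l)\ge(kA-lB)/m-2$, every element
of $S_i$ has infimum at least $i/m-3$. Thus $S_i$ is bounded below.
As intervals are finite, it has a greatest lower bound $x_i$.

For fixed $k$ and $l$, the corresponding element of $S_i$ is
nondecreasing in $i$. Moreover $S_{i+m}=S_i\Delta$. This gives (i).
Replacing $k$ by $k+1$ shows that $gS_i\subset S_{i+A}$, and replacing
$l$ by $l+1$ shows that $g^{-1}S_{i+B}\subset S_i$. This gives (ii).
\end{proof}

Fix such a sequence. Each inequality in (ii) is sharp along a whole cycle
of indices modulo $m$. (Extremal cycles are also the source of the bounds
in~\cite{HaO21,Hae23}.)

\begin{lem}\label{lem:cycle}
\begin{enumerate}
\item[(i)] There is $i\in\Z$ such that $x_{j+A+1}\not\le_L gx_j$ for all
$j=i+kA$ with $0\le k<q_1$.
\item[(ii)] There is $i\in\Z$ such that $gx_j\not\le_L x_{j+B-1}$ for all
$j=i+kB$ with $0\le k<q_2$.
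\end{enumerate}
\end{lem}

\begin{proof}
(i)\ \
Write $q=q_1$ and suppose that the statement is false. For each $i$ there
is then $0\le k<q$ with $x_{i+(k+1)A+1}\le_L gx_{i+kA}$.
Together with Lemma~\ref{lem:seq}~(ii), this gives
$$
x_{i+qA+1}\le_L g^{q-k-1}x_{i+(k+1)A+1}
\le_L g^{q-k}x_{i+kA}\le_L g^qx_i .
$$
Applying this $m$ times, we get
$x_0\Delta^{qA+1}=x_{m(qA+1)}\le_L g^{qm}x_0$.
So $h=x_0^{-1}g^{qm}x_0$ has $\inf(h)\ge qA+1$, whereas $\INF(h)=qA$.
This contradicts Proposition~\ref{prop:known}~(i).

\medskip(ii)\ \
Write $q=q_2$. If the statement is false, then for each $i$ there is
$0\le k<q$ with
$$
g^qx_i\le_L g^{q-k}x_{i+kB}\le_L g^{q-k-1}x_{i+(k+1)B-1}
\le_L x_{i+qB-1}.
$$
Now $h=x_0^{-1}g^{qm}x_0$ has $\sup(h)\le qB-1$ and $\SUP(h)=qB$, which
is again impossible.
\end{proof}

The two cycles may meet. To separate their contributions, we subdivide
every step of the sequence.

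\begin{thm}\label{thm:sum}
If $\INF(g)\ne\SUP(g)$, then $q_1+q_2\le N$.
\end{thm}

\begin{proof}
The hypothesis means that $B\ge A+1$. Define
$$
u_i=x_i\wedge_L gx_{i-A-1}.
$$
By Lemma~\ref{lem:seq}, $x_{i-1}\le_L u_i\le_L x_i$ and
$u_{i+m}=u_i\Delta$. In particular, the conditions $u_i\ne x_i$ and
$u_i\ne x_{i-1}$ depend only on $i$ modulo $m$.

Let $j$ be as in Lemma~\ref{lem:cycle}~(i), and put $i=j+A+1$.
Then $u_i\le_L gx_j$ and $x_i\not\le_L gx_j$.
Hence $u_i\ne x_i$ for at least $q_1$ residues $i$.

Let $j$ be as in Lemma~\ref{lem:cycle}~(ii), and put $i=j+B$.
Then $gx_j\le_L x_i$. Also $gx_j\le_L gx_{i-A-1}$, because $B\ge A+1$.
So $gx_j\le_L u_i$, while $gx_j\not\le_L x_{i-1}$.
Hence $u_i\ne x_{i-1}$ for at least $q_2$ residues $i$.

It follows that the chain
$$
x_0\le_L u_1\le_L x_1\le_L u_2\le_L\cdots\le_L u_m\le_L x_m=x_0\Delta
$$
has at least $q_1+q_2$ strict steps. It has at most $N$.
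\end{proof}

The following variant of the product examples in~\cite{LL07} shows that
every pair allowed by Proposition~\ref{prop:known} and
Theorem~\ref{thm:sum} occurs with $\Vert\Delta\Vert\le N$.

\begin{exmp}\label{ex:abelian}
The group $\Z$, with monoid $\N=\{0,1,\ldots\}$ and $\Delta=q\ge1$, is a
Garside group with $\Vert\Delta\Vert=q$. Here $\INF(p)=\SUP(p)=p/q$.

The group $\Z^2$, with monoid $\N^2$ and $\Delta=(a,b)$ for $a,b\ge1$, is
a Garside group with $\Vert\Delta\Vert=a+b$. For $g=(p,p')$,
$$
\INF(g)=\min\{p/a,\,p'/b\}\quad\mbox{and}\quad
\SUP(g)=\max\{p/a,\,p'/b\}.
$$
\end{exmp}

\section{Translation numbers}

\begin{lem}\label{lem:Q}
We have $N\le Q(N)$, and $\lcm(a,b)\le Q(N)$ for all positive integers
$a,b$ with $a+b\le N$. If $N\notin\{1,2,3,4,6\}$, then $Q(N)=ab$ for some
coprime $a,b$ with $a+b=N$.
\end{lem}

\begin{proof}
The first inequality and the five small cases are checked directly.
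If $N\ge5$ is odd, then $ab\le(N^2-1)/4$, with equality for the coprime
pair $(N\pm1)/2$.

Let $N\ge8$ be even. If $a+b<N$, then $ab\le N^2/4-N/2\le Q(N)$.
Otherwise $\{a,b\}=\{N/2\pm k\}$ with $k\ge 0$, and $ab=N^2/4-k^2$.
This exceeds $Q(N)$ only if $k=0$, or if $k=1$ and $N\equiv2\pmod4$.
In both cases $\gcd(a,b)\ge2$, so $\lcm(a,b)\le N^2/8\le Q(N)$.
Equality holds for the coprime pair $N/2\pm1$ if $N\equiv0\pmod4$, and
for the coprime pair $N/2\pm2$ if $N\equiv2\pmod4$.
\end{proof}

\begin{thm}\label{thm:optimal}
Let $N\ge1$.
\begin{enumerate}
\item[(i)] The set of all numbers $t_\D(g)$, over all Garside groups with
$\Vert\Delta\Vert\le N$, is
$$
\Bigl\{\frac pq:p\ge0,\ 1\le q\le N\Bigr\}\cup
\Bigl\{\frac pa+\frac{p'}b:p,p',a,b\ge1,\ a+b\le N\Bigr\},
$$
where all parameters are integers.
\item[(ii)] The largest denominator of a number $t_\D(g)$, over all
Garside groups with $\Vert\Delta\Vert=N$, is $Q(N)$.
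\end{enumerate}
\end{thm}

\begin{proof}
(i)\ \
If $\INF(g)<0<\SUP(g)$, then $t_\D(g)$ lies in the second set by
(\ref{eq:tD}) and Theorem~\ref{thm:sum}. Otherwise it equals $\SUP(g)$ or
$-\INF(g)$, and lies in the first set. Conversely, in
Example~\ref{ex:abelian}, the element $p\ge0$ of $\Z$ has translation
number $p/q$, and the element $(-p,p')$ of $\Z^2$ has translation number
$p/a+p'/b$.

\medskip(ii)\ \
The upper bound follows from (i) and Lemma~\ref{lem:Q}.
For $N\in\{1,2,3,4,6\}$ it is attained by $1\in\Z$ with $\Delta=N$.
For the other $N$, take coprime $a,b$ as in Lemma~\ref{lem:Q} and
$\Delta=(a,b)$. The translation number of $(-1,1)\in\Z^2$ is $(a+b)/ab$,
which is in lowest terms.
\end{proof}

Two related bounds of $N^2$, from~\cite{LL08a} and~\cite{LL07}, improve in
the same way. An element $h$ is \emph{periodically geodesic} if
$|h^k|_\D=|k|\,|h|_\D$ for all $k\in\Z$. Let $G_\Delta$ be the quotient of
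$G$ by the smallest positive power of $\Delta$ that is central.

\begin{cor}
Let $G$ be a Garside group with $\Vert\Delta\Vert=N$.
\begin{enumerate}
\item[(i)] For each $g\in G$ there is $1\le n\le Q(N)$ such that $g^n$ is
conjugate to a periodically geodesic element. This bound is optimal for
every $N$.
\item[(ii)] The translation numbers in $G_\Delta$ with respect to the
image of $\D$ have denominators at most $Q(N)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:known}~(ii), Theorem~\ref{thm:sum} and
Lemma~\ref{lem:Q}, the numbers $\INF(g)$ and $\SUP(g)$ have a common
denominator $n\le Q(N)$. An element whose $\INF$ and $\SUP$ are integers
is conjugate to a periodically geodesic one~\cite[Lemma 4.2]{LL08a}.
Conversely, if $g^n$ has such a conjugate, then $nt_\D(g)\in\Z$, so
optimality follows from Theorem~\ref{thm:optimal}. This proves (i).
The image of $g$ in $G_\Delta$ has translation number $\SUP(g)-\INF(g)$
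by~\cite[Lemma 4.3]{LL07}, which proves (ii).
\end{proof}

\section{Other generating sets}

In this section $G$ is a group with a finite generating set $Y=Y^{-1}$,
a central element $z$, and a homomorphism $\chi\colon G\to\R$ with
$\chi(z)=1$. In an Artin group of finite type we take $z=\Delta^2$, and
$\chi$ is a multiple of the exponent sum.

We shall add to $Y$ a few elements multiplied by a high power of $z$.
Efficient words for elements with large $\chi$ then consist mostly of the
new generators. Quasimorphisms make this precise.

\subsection{Quasimorphisms}

A function $\phi$ from a group to $\R$ is a \emph{quasimorphism} if its
\emph{defect} $D(\phi)=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$ is finite.
It is \emph{homogeneous} if $\phi(g^n)=n\phi(g)$ for all $n\in\Z$.
The \emph{homogenization} $g\mapsto\lim\phi(g^n)/n$ of a quasimorphism is
a homogeneous quasimorphism. Homogeneous quasimorphisms are invariant
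under conjugation and additive on commuting elements.
See~\cite[\S2.2]{Cal09}. The next lemma is the argument of
Brooks~\cite{Bro81}.

\begin{lem}\label{lem:count}
Let $f$ be a real function on the reduced words of a free group.
Suppose that $|f(uv)-f(u)-f(v)|\le C$ whenever the word $uv$ is reduced.
Then $\tilde f(w)=f(w)-f(w^{-1})$ is a quasimorphism.
\end{lem}

\begin{proof}
Any $g,h$ can be written so that $g=uv$, $h=v^{-1}w$ and $gh=uw$ are
reduced. As $\tilde f(v^{-1})=-\tilde f(v)$, the defect is at most $6C$.
\end{proof}

\begin{defn}
A subgroup $H\subset G$ has the \emph{extension property} if every
homogeneous quasimorphism on $H$ is the restriction of one on $G$.
\end{defn}

If moreover $H\subset\ker\chi$, then after subtracting a multiple of
$\chi$ the extension $\phi$ satisfies $\phi(z)=0$, and hence
$\phi(gz^k)=\phi(g)$. We always choose it in this way.

\begin{lem}\label{lem:free}
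Suppose that $G$ has an acylindrically hyperbolic quotient, and let $K$ be
a normal subgroup with $G/K$ virtually abelian. For every $r$, the group
$K$ contains a free subgroup of rank $r$ with the extension property
in $G$.
\end{lem}

\begin{proof}
For every $n$, an acylindrically hyperbolic group has a hyperbolically
embedded subgroup that is the direct product of a free group of rank $n$
and a finite group (\cite[Theorem 1.2]{Osi16} and
\cite[Theorem 6.14]{DGO17}). Hyperbolically embedded subgroups have the
extension property~\cite[Theorem 1.4]{HuO13}, and this property passes to
retracts. Lifting the free group and pulling back quasimorphisms, we get
a free subgroup $H\subset G$ of rank $n$ with the extension property.

Let $\Z^s$ be a normal subgroup of finite index $d$ in $G/K$. Whenever two
basis elements $x,y$ of $H$ have the same nontrivial image in the finite
quotient $(G/K)/\Z^s$, replace $y$ by $yx^{-1}$. In the end at least $n-d$
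basis elements map into $\Z^s$. The Euclidean algorithm, carried out by
Nielsen moves on these elements, puts all but at most $s$ of them in $K$.
For $n=r+d+s$ we obtain a free factor of $H$ of rank $r$ inside $K$, and
a free factor is a retract.
\end{proof}

\begin{lem}\label{lem:lower}
Let $U\subset G$ be finite and $X=Y\cup U$. Let $\Psi$ be a homogeneous
quasimorphism on $G$ and $\mu>0$. Suppose that
\begin{enumerate}
\item[(i)] $\Psi(u_1\cdots u_L)\le\mu L$ for all $L\ge 1$ and
$u_1,\ldots,u_L\in U$;
\item[(ii)] $\Psi(e)\le\mu-2D(\Psi)$ for all $e\in Y\cup U^{-1}$.
\end{enumerate}
Then $t_X(g)\ge\Psi(g)/\mu$ for all $g\in G$.
\end{lem}

\begin{proof}
Write a shortest word for $g^n$ as $w_0e_1w_1\cdots e_kw_k$, where the
$w_i$ are possibly empty products of elements of $U$ and
$e_i\in Y\cup U^{-1}$. Then
$$
n\Psi(g)\le\sum_i\Psi(w_i)+\sum_i\Psi(e_i)+2kD(\Psi)\le\mu\,|g^n|_X.
$$
Divide by $n\mu$ and let $n\to\infty$.
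\end{proof}

\subsection{Unbounded denominators}

\begin{thm}\label{thm:unbounded}
If $G$ has an acylindrically hyperbolic quotient, then there are a finite
generating set $X$ and elements $g_m\in G$ such that
$$
2m<t_X(g_m)\le 2m+2/m\qquad\mbox{for all } m\ge1.
$$
\end{thm}

\begin{proof}
By Lemma~\ref{lem:free}, $\ker\chi$ contains a free group with basis
$a,b,c$ that has the extension property. Choose an integer
$M\ge1+\max\chi(Y)$, and put
$$
T=\{a,\ c,\ ba^2b^{-1}\},\qquad U=Tz^M,\qquad X=Y\cup\{b\}\cup U,
\qquad g_m=a^{2m}c\,z^{2mM}.
$$
Since $\chi(b)=0$, we may assume that $b^{\pm1}\in Y$.
The right hand side of
$$
(a^{2m}c)^m=(a^{2m}c)^{m-1}\,b^{-1}\,(ba^2b^{-1})^m\,b\,c
$$
consists of $(m-1)(2m+1)+m+1=2m^2$ elements of $T$ and two elements of
$Y$. Hence $|g_m^m|_X\le2m^2+2$, which gives the upper bound.

Let $f(w)$ be $2m+1$ times the number of occurrences of $ca^{2m}c$ in the
reduced word $w$. By Lemma~\ref{lem:count}, $\tilde f$ is a quasimorphism.
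Let $\phi$ be an extension to $G$ of its homogenization. Then
$\phi(g_m)=2m+1$. If $w$ is a product of $L$ elements of $T$, each
occurrence of $ca^{2m}c$ in its reduced form comes from consecutive
factors $c,a,\ldots,a,c$, and two occurrences share at most a letter $c$.
So $\tilde f(w)\le f(w)\le L$. Applying this to the powers of $w$, we get
$\phi(w)\le L$.

Thus $\Psi=\chi+\epsilon\phi$ and $\mu=M+\epsilon$ satisfy
Lemma~\ref{lem:lower}~(i) for every $\epsilon>0$. They satisfy (ii) for
small $\epsilon$, because $\chi\le M-1$ on $Y\cup U^{-1}$. Therefore
$t_X(g_m)\ge(2mM+\epsilon(2m+1))/(M+\epsilon)>2m$.
\end{proof}

\begin{cor}\label{cor:artin}
An Artin group of finite type has rational translation numbers with
bounded denominators for each finite generating set if and only if it is
abelian.
\end{cor}

\begin{proof}
In $\Z^n$, the function $t_X$ is the norm whose unit ball is the convex
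hull of $\pm X$. It is the maximum of finitely many rational linear forms.

A non-abelian Artin group of finite type has a non-abelian irreducible
direct factor, and the quotient of this factor by its center is
acylindrically hyperbolic~\cite[Theorem 1.3]{CW17}. So
Theorem~\ref{thm:unbounded} applies. If $t_X(g_m)$ is rational, its
denominator is at least $m/2$.
\end{proof}

\subsection{Irrational translation numbers}

Let $F$ be the free group with basis $a,b,r_1,r_2,r_3$. We shall iterate
the Fibonacci substitution
$$
\sigma\colon\quad a\mapsto ab,\quad b\mapsto a
$$
by passing words between the two factors of $F\times F$. The idea of
encoding a computation in such a product goes back to
Mihailova~\cite{Mih58}.

By a \emph{positive word} we mean a word in the two letters $a,b$.
For such a word $w$, let $|w|$ be its length and $|w|_a$ the number of
letters $a$. Put
$$
\theta=\frac{\sqrt5-1}2,\qquad \delta(w)=\theta|w|-|w|_a.
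$$
From $\theta^2=1-\theta$ we get $\delta(a)=-\theta^2$, $\delta(b)=\theta$
and $\delta(\sigma(w))=-\theta\,\delta(w)$.
For a reduced word $w\in F$, define
$$
V(w)=\max\sum_i\bigl(|\delta(v_i)|-2\bigr),
$$
where the maximum is over all families, possibly empty, of non-overlapping
positive subwords $v_i$ of $w$.

\begin{lem}\label{lem:V}
The function $\tilde V(w)=V(w)-V(w^{-1})$ is a quasimorphism on $F$.
If $w$ is positive, then $|\delta(w)|\le V(w)+2$ and
$V(\sigma(w))\le V(w)$.
\end{lem}

\begin{proof}
If $uv$ is reduced, then $V(u)+V(v)\le V(uv)\le V(u)+V(v)+2$, since at
most one member of a family has to be cut in two. So
Lemma~\ref{lem:count} applies. The family $\{w\}$ gives
$|\delta(w)|\le V(w)+2$.

Take a family $\{v_i\}$ realizing $V(\sigma(w))$, with $|\delta(v_i)|>2$
for all $i$. Let $v_i'$ be the subword of $w$ formed by the letters whose
images lie entirely in $v_i$. The $v_i'$ do not overlap. The word $v_i$ is
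$\sigma(v_i')$, possibly preceded by $b$ and possibly followed by $a$.
Hence $|\delta(v_i)|\le\theta|\delta(v_i')|+\theta$. Since
$1/\theta=1+\theta$ and $2\theta>1$,
$$
|\delta(v_i')|\ge(1+\theta)|\delta(v_i)|-1\ge|\delta(v_i)|.
$$
The family $\{v_i'\}$ now shows that $V(w)\ge V(\sigma(w))$.
\end{proof}

For a nonempty positive word $w$, define three elements of $F\times F$:
$$
R_1(w)=(r_1wr_1^{-1},\,w),\quad
R_2(w)=(r_2w^{-1}r_2^{-1},\,\sigma(w)^{-1}),\quad
R_3(w)=(r_3w^{-1}r_3^{-1},\,1).
$$
For each $k$, the elements $R_k(w)$ are exactly the nonempty products of
$R_k(a)$ and $R_k(b)$, with one factor for each letter of $w$. Put
$$
T=\{R_k(a),R_k(b):k=1,2,3\},\qquad
\kappa=\frac\theta{4+2\theta}=\frac{\sqrt5-2}2 .
$$

\begin{lem}\label{lem:Phi}
There is a homogeneous quasimorphism $\Phi$ on $F\times F$ with the
following property. If $y$ is a product of $L$ elements of $T$, of which
$\nu$ are equal to $R_3(a)$, then $\Phi(y)\le\nu-\kappa L$.
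\end{lem}

\begin{proof}
Define homomorphisms $\ell_1,\ell_2\colon F\to\R$, vanishing on
$r_1,r_2,r_3$, by
$$
\ell_1(a)=-5\kappa,\quad\ell_1(b)=-3\kappa,\quad
\ell_2(a)=4\kappa,\quad\ell_2(b)=2\kappa .
$$
For a positive word $w$,
\begin{align*}
\ell_1(w)+\ell_2(w)&=-\kappa|w|,\\
-\ell_1(w)-\ell_2(\sigma(w))&=-\kappa|w|,\\
-\ell_1(w)=3\kappa|w|+2\kappa|w|_a&=|w|_a-\kappa|w|+(1-2\kappa)\delta(w).
\end{align*}
The first two identities are checked on $a$ and $b$, and the last uses
$4\kappa=(1-2\kappa)\theta$. Consider the quasimorphism
$\Phi_0(u,v)=\tilde V(u)-\tilde V(v)+\ell_1(u)+\ell_2(v)$.
Since $\tilde V(r_kw^{\pm1}r_k^{-1})=\tilde V(w^{\pm1})=\pm V(w)$ and
$0<1-2\kappa<1$, Lemma~\ref{lem:V} gives
\begin{align*}
\Phi_0(R_1(w))&=-\kappa|w|,\\
\Phi_0(R_2(w))&=-V(w)+V(\sigma(w))-\kappa|w|\le-\kappa|w|,\\
\Phi_0(R_3(w))&=-V(w)-\ell_1(w)\le|w|_a-\kappa|w|+2 .
\end{align*}
Group the factors of $y$ as $y=R_{k_1}(v_1)\cdots R_{k_n}(v_n)$ with
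$k_i\ne k_{i+1}$. Then
\begin{equation}\label{eq:runs}
\Phi_0(y)\le\nu-\kappa L+Cn,\qquad\mbox{where } C=2+D(\Phi_0).
\end{equation}

The letters $r_k$ allow us to remove the term $Cn$. Let
$\epsilon_1=1$ and $\epsilon_2=\epsilon_3=-1$. Let $f$ count the subwords
$s^{\epsilon_k}r_k^{-1}$ of a reduced word, where $s\in\{a,b\}$ and
$k\in\{1,2,3\}$. The first coordinate of $y$ is
$$
u=\prod_{i=1}^n r_{k_i}v_i^{\epsilon_{k_i}}r_{k_i}^{-1},
$$
and this word is reduced. Thus $f(u)=n$. In $u^{-1}$ every $r_k^{-1}$
follows a letter with exponent $-\epsilon_k$, so $f(u^{-1})=0$.
By Lemma~\ref{lem:count} and (\ref{eq:runs}), the function
$\Phi_1(u,v)=\Phi_0(u,v)-C\tilde f(u)$ is a quasimorphism with
$\Phi_1(y)\le\nu-\kappa L$. This bound applies to the powers of $y$ as
well, so it holds for the homogenization $\Phi$ of $\Phi_1$.
\end{proof}

\begin{prop}\label{prop:irrational}
Suppose that $\ker\chi$ contains a subgroup isomorphic to $F\times F$ with
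the extension property in $G$. For every sufficiently large integer $M$,
there is a finite generating set $X$ of $G$ with
$$
t_X(z)=\frac1{M-\kappa}=\frac2{2M+2-\sqrt5}.
$$
\end{prop}

\begin{proof}
Let $U$ consist of $R_3(a)z^{M-1}$ and the five elements $yz^M$ with
$y\in T\setminus\{R_3(a)\}$, and let $X=Y\cup U$. Extend $\Phi$ to $G$
with $\Phi(z)=0$, and put $\Psi=\chi+\Phi$ and $\mu=M-\kappa$.

On a product of $L$ elements of $U$, of which $\nu$ are $R_3(a)z^{M-1}$,
the value of $\Psi$ is at most $(ML-\nu)+(\nu-\kappa L)=\mu L$.
The function $\Psi$ does not depend on $M$, and its values on
$Y\cup U^{-1}$ are bounded above independently of $M\ge1$.
So Lemma~\ref{lem:lower} applies for large $M$, and $t_X(z)\ge1/\mu$.

For the reverse inequality, let $w_j=\sigma^j(a)$. The lengths
$|w_j|=1,2,3,5,\ldots$ are Fibonacci numbers, $|w_j|_a=|w_{j-1}|$, and
$|w_{j-1}|/|w_j|\to\theta$. In $F\times F$ we have the telescoping
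relation
$$
(a,1)\cdot\prod_{i=0}^{j-1}
\Bigl((w_i^{-1},w_{i+1}^{-1})\,(w_{i+1},w_{i+1})\Bigr)
\cdot(w_j^{-1},1)=1 .
$$
Up to conjugation by elements $(r_k,1)$, the pairs after the first are
$R_2(w_i)$, $R_1(w_{i+1})$ and $R_3(w_j)$. So the left hand side is a
product of $O(j)$ elements of $Y$ and of
$$
L_j=|w_j|+\sum_{i=0}^{j-1}\bigl(|w_i|+|w_{i+1}|\bigr)
=4|w_j|+2|w_{j-1}|-5
$$
elements of $T$, of which $\nu_j=|w_{j-1}|$ are $R_3(a)$. Replacing each
element of $T$ by the corresponding element of $U$, we obtain a word of
length $L_j+O(j)$ for $z^{ML_j-\nu_j}$. Since $j/L_j\to0$ and
$\nu_j/L_j\to\theta/(4+2\theta)=\kappa$, we conclude that
$t_X(z)\le1/\mu$.
\end{proof}

The proposition applies at once to $F\times F\times\Z$. Braid groups on
at least five strings are known to contain products of two non-abelian
free groups~\cite{Mak81}, and it remains to find one with the extension
property.

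\begin{thm}\label{thm:braid}
For $n\ge5$ and every sufficiently large integer $M$, there is a finite
generating set $X$ of $B_n$ with $t_X(\Delta^2)=2/(2M+2-\sqrt5)$.
\end{thm}

\begin{proof}
Let $P_n$ be the pure braid group and $K=[P_3,P_3]$. The group $B_3$ maps
onto the non-elementary hyperbolic group $\mathrm{PSL}_2(\Z)$, and $B_3/K$
is virtually abelian. By Lemma~\ref{lem:free}, $K$ contains a free product
$H_1*H_2$ with $H_1\cong H_2\cong F$ that has the extension property
in $B_3$.

Define homomorphisms $\iota_1,\iota_2\colon P_3\to P_n$ as follows.
The map $\iota_1$ adds $n-3$ trivial strings. The map $\iota_2$ replaces
the first string by three parallel strings and adds $n-5$ trivial strings.
Their images commute, because a braid on the first three strings slides
along the cable. For a three-element set $I\subset\{1,\ldots,n\}$, let
$p_I\colon P_n\to P_3$ delete the strings outside $I$.
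The map $p_I\iota_1$ is the identity for $I=\{1,2,3\}$, and $p_I\iota_2$
is the identity for the three sets $I=\{i,4,5\}$ with $i\le3$. In all
other cases these maps factor through the abelian group $P_2$, so they
are trivial on $K$. It follows that
$$
\iota\colon H_1\times H_2\to P_n,\qquad\iota(u,v)=\iota_1(u)\iota_2(v),
$$
is an injective homomorphism. Its image lies in $\ker\chi$.

A homogeneous quasimorphism on $H_1\times H_2$ has the form
$\phi_1(u)+\phi_2(v)$. Pull back $\phi_1+\phi_2/3$ to $H_1*H_2$ and extend
it to a homogeneous quasimorphism $\phi$ on $B_3$. Then
$\psi=\sum_I\phi\circ p_I$ is a homogeneous quasimorphism on $P_n$, and
$$
\psi(\iota(u,v))=\phi(u)+3\phi(v)=\phi_1(u)+\phi_2(v).
$$
Conjugating $x\in P_n$ by an element of $B_n$ permutes the braids $p_I(x)$
up to conjugacy in $B_3$. So $\psi$ is invariant under conjugation
by $B_n$.

Such a quasimorphism extends to $B_n$ by a standard argument
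(compare~\cite{Ish14}). Choose a set $S\ni1$ of coset representatives, and
put $\hat\psi(xs)=\psi(x)$ for $x\in P_n$ and $s\in S$. We have
$xs\cdot x's'=x\,(sx's^{-1})\,k\,s''$ with $s''\in S$ and $k$ in a fixed
finite subset of $P_n$. Hence $\hat\psi$ is a quasimorphism, and its
homogenization extends $\psi$.

Thus the image of $\iota$ has the extension property in $B_n$, and
Proposition~\ref{prop:irrational} applies.
\end{proof}

Some restriction on $n$ is necessary. Sabalka~\cite{Sab03} showed that the
translation numbers in $B_3$ are integers for the Artin generators.
For other generating sets the denominators can be unbounded by
Theorem~\ref{thm:unbounded}, but rationality persists.

\begin{prop}\label{prop:B3}
For every finite generating set $X$ of $B_3$ and every $g\in B_3$, the
number $t_X(g)$ is rational.
\end{prop}

\begin{proof}
A subset of $\N^d$ is \emph{semilinear} if it is a finite union of sets
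$v_0+\N v_1+\cdots+\N v_s$ with $v_i\in\N^d$. Let $y$ be a new letter
standing for $g^{-1}$. Consider the words $wy^k$, with $w$ a word in
$X\cup X^{-1}$ and $k\ge0$, whose image in $\mathrm{PSL}_2(\Z)$ is
trivial. They form a context-free language, because this group is
virtually free~\cite{MS83}. By Parikh's theorem~\cite{Par66}, their
vectors of letter counts form a semilinear set.

Such a word is trivial in $B_3$ exactly when its exponent sum in the Artin
generators is zero, which is a linear condition on the letter counts.
Semilinear sets are the sets definable in Presburger
arithmetic~\cite{GSp66}, so
$$
S=\{(k,L):k\ge1,\ g^k\mbox{ is a product of $L$ elements of }
X\cup X^{-1}\}
$$
is semilinear. Now $t_X(g)$ is the infimum of $L/k$ over $S$. On a set
$v_0+\N v_1+\cdots+\N v_s$, this infimum is the least of the ratios $L/k$
of those $v_i=(k,L)$ that have $k\ne0$. Hence it is rational.
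\end{proof}

\end{document}
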